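\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}

\title{On Partial Regularity of Three-dimensional Flows of Nematic Liquid Crystals with Large Initial Energy and Director in a Hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Caffarelli--Kohn--Nirenberg theorem for the three-dimensional simplified Ericksen--Leslie system with a director of unit length. For all initial data of finite energy whose director lies in a closed hemisphere, we construct a global suitable weak solution which is regular outside a closed set of one-dimensional parabolic Hausdorff measure zero. The main step is an $L^2$ bound on the second derivatives of the director. It comes from a maximum principle for the component $d_3$ and from Nirenberg's interpolation inequality applied to $\log d_3$. We also show that every type I singularity of these solutions rescales to a singular solution of the Navier--Stokes equations. Consequently the regularity criteria of Caffarelli--Kohn--Nirenberg, Serrin and Escauriaza--Seregin--\v{S}ver\'ak hold with assumptions on the velocity alone.

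\medskip
\noindent\emph{Keywords:} Liquid crystals, suitable weak solutions, partial regularity, maximum principle.

\noindent\emph{MSC:} 35Q35, 35B65, 76A15.
\end{abstract}

\section{Introduction}

This paper concerns the regularity of weak solutions to the simplified Ericksen--Leslie system for an incompressible nematic liquid crystal in a domain $\Omega\subset\R^3$:
\begin{align}
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla P=-\dv\Big(\nabla d\odot\nabla d-\frac12|\nabla d|^2\mathbb I\Big),\qquad \dv u=0,\label{eq:u}\\
&\partial_td+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\qquad |d|=1.\label{eq:d}
\end{align}
The initial conditions are
\begin{equation}\label{ic}
u(x,0)=u_0(x),\quad d(x,0)=d_0(x)\quad\text{in }\Omega,
\end{equation}
and, unless $\Omega=\R^3$, the boundary conditions are
\begin{equation}\label{bc}
u=0,\quad d=d_0\quad\text{on }\partial\Omega\times(0,\infty).
\end{equation}
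Here $u$ is the velocity, $P$ the pressure, and $d=(d_1,d_2,d_3)$ the director, that is, the mean orientation of the molecules. The matrix $\nabla d\odot\nabla d$ has entries $\partial_id\cdot\partial_jd$. As in \cite{LW16}, the physical constants are set equal to one.

The system was proposed by Lin \cite{Lin}. Lin and Liu \cite{LL95,LL96} studied its Ginzburg--Landau relaxation, in which the constraint $|d|=1$ is dropped and $|\nabla d|^2d$ becomes $k(1-|d|^2)d$. For fixed $k$ the energy controls $\nabla^2d$ in $L^2$. Using this, they extended the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN} to the relaxed model. Du, Hu and Wang \cite{DHW} did the same for the co-rotational Beris--Edwards system. Under the constraint $|d|=1$, the energy controls only the difference $|\Delta d|^2-|\nabla d|^4$, and these arguments do not apply.

For the constrained system in two dimensions, global solutions with finitely many singular times were constructed in \cite{LLW,Hong}. Lei, Li and Zhang \cite{LLZ} showed by concentration compactness that the above difference is coercive for maps on $\R^2$ with bounded energy and $\inf d_3>0$. In three dimensions, Hineman and Wang \cite{HW} proved an $\varepsilon$-regularity theorem in which $u$, $P$ and $\nabla d$ are all small, for solutions assumed to satisfy $\nabla^2d\in L^2$ and a local energy inequality. Jiang, Jiang and Wang \cite{JJW} obtained $\nabla^2d\in L^2$ for compressible flows of large energy, with $|d|\le1$, when $d_0$ is uniformly close to a constant vector. Lin and Wang \cite{LW16} then constructed global weak solutions of \eqref{eq:u}--\eqref{bc} for all data of finite energy with $d_{03}\ge0$. Their method was extended to compressible flows in \cite{LLaW}, and recently to arbitrary bounded open sets and moving rigid bodies in \cite{BN}. Axisymmetric weak solutions were constructed in \cite{KW}, and examples of blow-up in \cite{HLLW}.

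The proof in \cite{LW16} excludes concentration of energy at almost every time by a blow-up analysis. It provides neither a space-time bound on $\nabla^2d$ nor a local energy inequality. Partial regularity in three dimensions is posed as an open problem in \cite[Question 2.2(ii)]{LW14} and in \cite{HLLW}, and as far as we know it has remained open for directors in a hemisphere. We solve this problem, in the interior of $\Omega$, for the whole class of data treated in \cite{LW16}.

We first fix some notation. Put
\[
S=S(d):=\nabla d\odot\nabla d-\tfrac12|\nabla d|^2\mathbb I,\qquad \tau:=\Delta d+|\nabla d|^2d,\qquad \Omega_\infty:=\Omega\times(0,\infty).
\]
For $z=(x,t)$ let $Q_r(z)=B_r(x)\times(t-r^2,t)$, and let $Q_r=Q_r(0)$. The space $\mathbf H(\Omega)$ is the closure in $L^2$ of the solenoidal fields in $C_c^\infty(\Omega)$. We write $\mathcal P^1$ for the one-dimensional Hausdorff measure of the metric $|x-x'|+|t-t'|^{1/2}$, and $\|\cdot\|_q$ for the $L^q$ norm in space. Suprema and oscillations are essential ones. The data always satisfy
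\begin{equation}\label{data}
u_0\in\mathbf H(\Omega),\qquad |d_0|=1,\qquad \nabla d_0\in L^2(\Omega).
\end{equation}

\begin{definition}
A \emph{weak solution} is a pair
\[
u\in C_{\rm weak}([0,\infty);\mathbf H(\Omega))\cap L^2_\loc([0,\infty);H^1_0(\Omega)),\qquad d\in C([0,\infty);L^2_\loc(\Omega))
\]
which satisfies \eqref{eq:u} against solenoidal test fields, \eqref{eq:d} in distributions, and \eqref{ic}. We also require, for a.e.\ $t$, that $\psi(d(t)-d_0)\in H^1_0(\Omega)$ for all $\psi\in C^\infty_c(\R^3)$, and that
\begin{equation}\label{energy}
\|u(t)\|_2^2+\|\nabla d(t)\|_2^2+2\int_0^t\big(\|\nabla u\|_2^2+\|\tau\|_2^2\big)\,ds\le E_0:=\|u_0\|_2^2+\|\nabla d_0\|_2^2.
\end{equation}
A point of $\Omega_\infty$ is \emph{regular} if $u$ and $\nabla d$ are bounded in a neighbourhood of it. The other points form the relatively closed \emph{singular set} $\Sigma$.
\end{definition}

\begin{definition}\label{def:suit}
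A weak solution is \emph{suitable} if $|u||\nabla d|^2\in L^1_\loc(\Omega_\infty)$ and the following holds for every ball $B\Subset\Omega$ and interval $I\Subset(0,\infty)$. There are $p\in L^{3/2}(B\times I)$ and $b\in L^\infty(B\times I)$, with $\dv b=0$ and $\curl b=0$, such that $v=u-b$ satisfies, in distributions on $B\times I$,
\begin{equation}\label{eq:v}
\partial_tv+\dv(u\otimes u+S)-\Delta v+\nabla p=0
\end{equation}
and
\begin{equation}\label{lei}
\begin{aligned}
&\partial_t\frac{|v|^2+|\nabla d|^2}2+\dv\Big(\frac{|v|^2+|\nabla d|^2}2\,u+pv+Sv-(\nabla d)^\top\tau\Big)\\
&\qquad-\Delta\frac{|v|^2}2+|\nabla v|^2+|\tau|^2\le-(S+v\otimes u):\nabla b .
\end{aligned}
\end{equation}
\end{definition}

For $b=0$ this is the usual local energy inequality. The field $b$ is harmonic in $x$. It absorbs the harmonic part of the pressure, as in \cite{Wolf,CLM}, and allows us to work in any domain.

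Our main result is the following.

\begin{thm}\label{thm1}
Let $\Omega\subset\R^3$ be any domain. Assume \eqref{data} and $d_{03}\ge0$ a.e.\ in $\Omega$. Then \eqref{eq:u}--\eqref{bc} has a global weak solution $(u,d)$ with the following properties.
\begin{enumerate}
\item[(1)] Second derivatives: $d_3\ge0$, $\nabla^2d\in L^2_\loc(\Omega_\infty)$ and $\nabla d\in L^4_\loc(\Omega_\infty)$.
\item[(2)] Local energy inequality: $(u,d)$ is suitable.
\item[(3)] Partial regularity: $\mathcal P^1(\Sigma)=0$. The fields $u$, $d$ and all their spatial derivatives are continuous in $\Omega_\infty\setminus\Sigma$.
\end{enumerate}
\end{thm}

The regularity theory is local and does not depend on how the solution is constructed. We call a point of $\Omega_\infty$ \emph{confined} if, after a rotation of the target sphere, one of the following holds in a neighbourhood of it:
\begin{enumerate}
\item[(A)] $d_3\ge\kappa$ for some $\kappa>0$;
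\item[(B)] $d=(\cos\varphi,\sin\varphi,0)$ for a bounded function $\varphi$ of class $W^{1,1}$ in $(x,t)$.
\end{enumerate}
Such rotations leave \eqref{eq:u}--\eqref{eq:d} invariant. Let $\mathcal C$ be the open set of confined points.

\begin{thm}\label{thm2}
Let $(u,d)$ be any weak solution.
\begin{enumerate}
\item[(1)] We have $\nabla^2d\in L^2_\loc(\mathcal C)$ and $\nabla d\in L^4_\loc(\mathcal C)$. Moreover $\mathcal C=\Omega_\infty$ if
\begin{equation}\label{H}
d_3\ge0,\quad\text{and either }d_{03}\not\equiv0\text{ or }d_3\equiv0 .
\end{equation}
\end{enumerate}
Assume now that $(u,d)$ is suitable, and let $z_0=(x_0,t_0)\in\mathcal C$.
\begin{enumerate}
\item[(2)] Suppose that $z_0$ is singular and of type I, in the sense that
\begin{equation}\label{typeI}
\limsup_{r\to0}\frac1r\iint_{Q_r(z_0)}|\nabla u|^2<\infty\quad\text{or}\quad\limsup_{r\to0}\frac1{r^2}\iint_{Q_r(z_0)}|u|^3<\infty .
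\end{equation}
Then every sequence $r_j\to0$ has a subsequence along which
\[
r_j\,(u,\nabla d)(x_0+r_jx,\,t_0+r_j^2t)\to(U,0)\quad\text{in }L^3(Q_R)\times L^4(Q_R)\text{ for all }R .
\]
The limit $U$ is a suitable weak solution of the unforced Navier--Stokes equations in $\R^3\times(-\infty,0)$, and it is unbounded in every $Q_\rho$.
\item[(3)] There is an absolute constant $\varepsilon_*>0$ such that $z_0$ is regular if
\begin{equation}\label{ckn}
\limsup_{r\to0}\frac1r\iint_{Q_r(z_0)}|\nabla u|^2<\varepsilon_* .
\end{equation}
The point $z_0$ is also regular if, for some $r>0$,
\begin{equation}\label{serrin}
u\in L^s_tL^q_x(Q_r(z_0)),\qquad \frac2s+\frac3q=1,\qquad 3\le q\le\infty .
\end{equation}
\item[(4)] $\mathcal P^1(\Sigma\cap\mathcal C)=0$, and $u$, $d$ and all their spatial derivatives are continuous in $\mathcal C\setminus\Sigma$.
\end{enumerate}
\end{thm}

\begin{rem}
The solution of Theorem \ref{thm1} satisfies \eqref{H}, so Theorem \ref{thm2} applies to it at every point. It is smooth in $\Omega$ at all times outside a set of $\frac12$-dimensional Hausdorff measure zero. For constant $d$ the system reduces to the Navier--Stokes equations, and (4) is the theorem of \cite{CKN}.
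\end{rem}

\begin{rem}
Some restriction on the range of $d$ is necessary in Theorem \ref{thm2}. The pair $u=0$, $d=x/|x|$ is a suitable weak solution in the unit ball, with $p=0$ and $b=0$. Its singular set $\{0\}\times(0,\infty)$ has infinite $\mathcal P^1$ measure, and $\nabla^2d\notin L^2_\loc$. We make no assertion about points which are not confined, or about points of $\partial\Omega$.
\end{rem}

Let us explain the proof. Its starting point is the idea of Jiang, Jiang and Wang \cite{JJW}. A maximum principle keeps $d$ close to a fixed unit vector $e$, and Nirenberg's inequality
\[
\|\nabla d\|_4^4\le C\|d-e\|_\infty^2\|\nabla^2d\|_2^2+\text{lower order terms}
\]
then absorbs the negative term in $|\tau|^2=|\Delta d|^2-|\nabla d|^4$. We use this combination twice.

The first use removes the smallness of $d-e$. Ignoring boundary terms, we have
\begin{equation}\label{idea}
\int\big|\nabla^2d-\nabla d\otimes\nabla\log d_3\big|^2=\int|\tau|^2+\int\frac{\tau_3}{d_3}|\nabla d|^2 .
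\end{equation}
The third component of the tensor on the left is $d_3\nabla^2\log d_3$. A maximum principle bounds $\log d_3$, so Nirenberg's inequality can be applied to $\log d_3$ and then to $d$. It follows that the left side controls $\|\nabla^2d\|_2^2$. The computation also works for the Ginzburg--Landau relaxation, uniformly in $k$, and this allows us to pass to the limit in the local energy balance. Division by a height function such as $d_3$ is a classical device in gradient estimates for harmonic maps; see \cite{Choi}.

The second use is at small scales. As long as the scaled $L^3$ norm of $u$ is bounded, the maximum principle reduces the oscillation of $d$ by a fixed factor from one scale to the next. The smallness assumed in \cite{JJW} thus appears by itself. Nirenberg's inequality then makes the elastic stress a vanishing perturbation of the Navier--Stokes equations.

Section \ref{sec2} contains the estimates for the director. In Section \ref{sec3} we solve an approximate problem and bound its solutions uniformly. Theorem \ref{thm2} is proved in Section \ref{sec4}, and Theorem \ref{thm1} in Section \ref{sec5}.

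\section{A priori estimates for the director}\label{sec2}

\subsection{Maximum principles with a rough velocity}

Let $w\in L^3$ be solenoidal in a bounded cylinder. We call $g$ a \emph{subsolution} with drift $w$ if
\[
g\in L^\infty_tH^1_x,\qquad \partial_tg\in L^2_tL^{3/2}_x,\qquad \partial_tg+w\cdot\nabla g-\Delta g\le0 ,
\]
and a \emph{supersolution} if $-g$ is a subsolution. All three terms in the inequality lie in $L^2_tH^{-1}_x$, so nonnegative test functions in $L^2_tH^1_0$ are allowed. The next two lemmas follow the methods of De Giorgi, Nash and Moser. Results of this kind for solenoidal drifts are known \cite{NU,IKR}, and we prove the versions that we need.

\subsubsection{Upper bounds}

\begin{lem}\label{upper}
If $g$ is a subsolution in $Q_1$ and $\|w\|_{L^3(Q_1)}\le K$, then
\[
\sup_{Q_{1/2}}g\le C(K)\|g_+\|_{L^1(Q_1)}.
\]
\end{lem}

\begin{proof}
Let $\frac12\le\rho<\rho'\le1$ and $l\ge0$. Test with $\eta^2(g-l)_+$, where $\eta$ is a parabolic cut-off between $Q_\rho$ and $Q_{\rho'}$. Since $\dv w=0$, the drift contributes at most $\iint|w||\nabla\eta|(g-l)_+^2$. H\"older's inequality and the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{10/3}$ give
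\[
\|(g-l)_+\|_{L^{10/3}(Q_\rho)}\le C(K)(\rho'-\rho)^{-1}\|(g-l)_+\|_{L^3(Q_{\rho'})}.
\]
For $l>0$ put $l_j=(1-2^{-j})l$, $\rho_j=\rho+2^{-j}(\rho'-\rho)$ and $Y_j=\|(g-l_j)_+\|_{L^3(Q_{\rho_j})}$. The set $\{g>l_{j+1}\}\cap Q_{\rho_j}$ has measure at most $(2^{j+1}Y_j/l)^3$. Hence
\[
Y_{j+1}\le C4^j(\rho'-\rho)^{-1}l^{-1/10}Y_j^{11/10},
\]
and $Y_j\to0$ when $l\ge C(\rho'-\rho)^{-10}Y_0$. Thus $g_+$ is bounded in $Q_\rho$ for every $\rho<1$, and
\[
\sup_{Q_\rho}g_+\le C(\rho'-\rho)^{-10}\|g_+\|_{L^3(Q_{\rho'})}\le\frac12\sup_{Q_{\rho'}}g_++C(\rho'-\rho)^{-30}\|g_+\|_{L^1(Q_1)}.
\]
The standard iteration over radii in $[\frac12,\frac34]$ removes the first term on the right.
\end{proof}

\subsubsection{Lower bounds}

Put $Q^-=B_{1/2}\times(-1,-\frac12)$.

\begin{lem}\label{lower}
Let $h$ be a supersolution in $Q_1$ with $0\le h\le1$, and let $\|w\|_{L^3(Q_1)}\le K$. If $\iint_{Q^-}h\ge\mu>0$, then $h\ge\gamma(K,\mu)>0$ in $Q_{1/4}$.
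\end{lem}

\begin{proof}
For $0<\delta<1$ the function $g=\log\frac2{h+\delta}$ is nonnegative and satisfies
\begin{equation}\label{log}
\partial_tg+w\cdot\nabla g-\Delta g+|\nabla g|^2\le0 .
\end{equation}
Choose a radially nonincreasing $\eta\in C_c^\infty(B_1)$, constant on $B_{1/2}$, with $\int\eta^2=1$. Put $\bar g(t)=\int g\eta^2$. Testing \eqref{log} with $\eta^2$ gives
\[
\bar g'+\frac12\int|\nabla g|^2\eta^2\le f(t):=C\big(1+\|w(t)\|_{L^2(B_1)}^2\big),\qquad\int_{-1}^0f\le C(K).
\]
Let $m(t)$ be the measure of $\{h(t)\ge\mu/2\}\cap B_{1/2}$. On this set $g\le l:=\log(4/\mu)$. Since $|Q^-|<1$, we have $\int_{-1}^{-1/2}m\ge\mu/2$. The weighted Poincar\'e inequality \cite[Lemma 3]{Moser} yields
\[
\int|\nabla g|^2\eta^2\ge c\int(g-\bar g)^2\eta^2\ge c'\,m(t)\,(\bar g-l)_+^2 .
\]
So $y=\bar g-l-\int_{-1}^tf$ satisfies $y'\le-\frac{c'}2m\,y_+^2$. In particular $y$ is nonincreasing. If $y(-\frac12)>0$, integrating $(1/y)'$ gives $y(-\frac12)\le4/(c'\mu)$. Therefore $\bar g\le C(K,\mu)$ on $(-\frac12,0)$. Lemma \ref{upper}, rescaled to $Q_{1/2}$, now bounds $g$ in $Q_{1/4}$ independently of $\delta$. Let $\delta\to0$.
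\end{proof}

\begin{lem}\label{positive}
Suppose that on each cylinder compactly contained in $\Omega_\infty$, and for large $k$, the functions $h^k$ are supersolutions with $0\le h^k\le1$ and with drifts bounded in $L^3$. Suppose that $h^k\to h$ in $L^1_\loc$, where $h\in C([0,\infty);L^1_\loc(\Omega))$ and $h(0)\not\equiv0$. Then on each compact subset of $\Omega_\infty$ there is $\kappa>0$ such that $h^k\ge\kappa$ for all large $k$.
\end{lem}

\begin{proof}
Let $Z$ be the support of $h$ in $\Omega_\infty$. Let $O\subset Z$ be the set of points having a neighbourhood on which the conclusion holds. Take $(x,t)\in Z$, $B_{2r}(x)\subset\Omega$, $r^2<t$ and $|x'-x|<r/2$. Lemma \ref{lower}, rescaled to $Q_r(x',t+\frac{17}{32}r^2)$, shows that $(x',t+\frac12r^2)\in O$.

Now let $(x',t')\in\Omega_\infty$ be arbitrary. Since $h(0)\not\equiv0$, there is $(x,t)\in Z$ with $t<t'$. Join $x$ to $x'$ by a path in $\Omega$ of finite length $L$. Divide the path into $n$ equal pieces and put $r^2=2(t'-t)/n$. For large $n$ we have $L/n<r/2$, and $n$ applications of the first step give $(x',t')\in O$.
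\end{proof}

\subsection{Second derivatives under a lower bound on $d_3$}

Let $B$ be a ball, $0\le\eta\in C_c^\infty(B)$ and $m=\|\nabla\eta\|_4$. For a scalar or vector function $g\in H^2_\loc(B)\cap L^\infty(B)$ we have
\begin{align}
\|\eta\nabla g\|_4^2&\le C\|g\|_\infty\|\eta^2\nabla^2g\|_2+C\|g\|_\infty^2m^2,\label{nir}\\
\|\eta^2\nabla^2g\|_2^2&\le\|\eta^2\Delta g\|_2^2+Cm\|\eta\nabla g\|_4\|\eta^2\nabla^2g\|_2.\label{ell}
\end{align}
The first is a local form of Nirenberg's inequality \cite{Nir}. It follows from
\[
\int\eta^4|\nabla g|^4=-\int g\cdot\dv(\eta^4|\nabla g|^2\nabla g)\le C\|g\|_\infty\|\eta\nabla g\|_4^2\big(\|\eta^2\nabla^2g\|_2+m\|\eta\nabla g\|_4\big).
\]
The second follows from $|\nabla^2g|^2-|\Delta g|^2=\dv(\nabla^2g\,\nabla g-\Delta g\,\nabla g)$.

\begin{lem}\label{coercive}
Let $d\in H^2_\loc(B;\R^3)$ satisfy $|d|\le1$ and $d_3\ge\kappa>0$. Put $\sigma=\Delta d+Vd$, where either $V=k(1-|d|^2)$ with $k>0$, or $|d|=1$ and $V=|\nabla d|^2$. Then
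\begin{equation}\label{coer}
\|\eta^2\nabla^2d\|_2+\|\eta\nabla d\|_4^2\le C\big(\|\eta^2\sigma\|_2+\|\nabla\eta\|_4^2\big),
\end{equation}
where $C$ depends only on $\kappa$.

Estimate \eqref{coer} also holds for $d=(\cos\varphi,\sin\varphi,0)$ and $\sigma=\Delta\varphi$, where $\varphi\in H^2_\loc(B)\cap L^\infty(B)$. In that case $C$ depends only on $\|\varphi\|_\infty$.
\end{lem}

\begin{proof}
The last assertion follows from \eqref{nir} and \eqref{ell} for $g=\varphi$, because $|\nabla d|=|\nabla\varphi|$ and $|\nabla^2d|\le|\nabla^2\varphi|+|\nabla\varphi|^2$.

For the first, denote the left side of \eqref{coer} by $Y$, and put $R=\|\eta^2\sigma\|_2+m^2$. Define
\[
\ell=\log d_3,\qquad W_{ij}=\partial_i\partial_jd-\partial_id\,\partial_j\ell .
\]
We estimate $\|\eta^2W\|_2$ from below and from above.

The third component of $W_{ij}$ is $d_3\partial_i\partial_j\ell$, and $|\ell|\le\log(1/\kappa)$. So \eqref{nir} for $g=\ell$ gives
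\[
\|\eta\nabla\ell\|_4^2\le C\big(\|\eta^2W\|_2+m^2\big).
\]
By \eqref{nir} for $g=d$ and the definition of $W$,
\[
Y\le C\big(\|\eta^2\nabla^2d\|_2+m^2\big)\le C\big(\|\eta^2W\|_2+Y^{1/2}\|\eta\nabla\ell\|_4+m^2\big).
\]
Young's inequality then gives
\begin{equation}\label{Wlow}
Y\le C\big(\|\eta^2W\|_2+R\big).
\end{equation}

For the upper bound we use
\[
|W|^2=|\nabla^2d|^2-\nabla|\nabla d|^2\cdot\nabla\ell+|\nabla d|^2|\nabla\ell|^2,\qquad \Delta\ell+|\nabla\ell|^2=\frac{\sigma_3}{d_3}-V .
\]
An integration by parts yields
\begin{equation}\label{Wid}
\int\eta^4|W|^2=\int\eta^4\Big(|\nabla^2d|^2-V|\nabla d|^2+\frac{\sigma_3}{d_3}|\nabla d|^2\Big)+\int|\nabla d|^2\nabla\ell\cdot\nabla\eta^4 .
\end{equation}
The last integral is at most $CmY^{3/2}$. By \eqref{ell}, replacing $|\nabla^2d|^2$ with $|\Delta d|^2$ costs another $CmY^{3/2}$. Next,
\[
|\Delta d|^2-V|\nabla d|^2=\sigma\cdot\Delta d-\tfrac12V\Delta|d|^2 .
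\]
The last term vanishes if $|d|=1$. If $V=k(1-|d|^2)$, then
\[
-\frac12\int\eta^4V\Delta|d|^2=-\frac k2\int\eta^4\big|\nabla|d|^2\big|^2+\sum_i\int(Vd\cdot\partial_id)\,\partial_i\eta^4\le CmY^{1/2}(R+Y),
\]
since $Vd=\sigma-\Delta d$. Inserting these bounds in \eqref{Wid}, and using \eqref{Wlow} and $m\le R^{1/2}$, we obtain
\[
Y^2\le C\big(R^2+R^{3/2}Y^{1/2}+RY+R^{1/2}Y^{3/2}\big).
\]
Hence $Y\le CR$.
\end{proof}

\begin{rem}
On $\R^3$, dilating $\eta$ in \eqref{coer} gives $\|\nabla^2d\|_2\le C(\kappa)\|\tau\|_2$ for unit vector fields in $H^2_\loc$ with $d_3\ge\kappa$. This is a three-dimensional form of the inequality of \cite{LLZ}, with a constant independent of the energy.
\end{rem}

We now apply these estimates to weak solutions. Where (A) holds, put $\varphi^i=d_i/d_3$ for $i=1,2$. Where (B) holds, put $\varphi^1=\varphi$ and $\varphi^2=0$. In both cases $d$ is a $1$-Lipschitz function of $(\varphi^1,\varphi^2)$.

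\begin{pro}\label{prop2}
Let $(u,d)$ be a weak solution.
\begin{enumerate}
\item[(1)] If \eqref{H} holds, every point of $\Omega_\infty$ is confined.
\item[(2)] If (A) or (B) holds in $B\times I$, then for a.e.\ $t\in I$ we have $d(t)\in H^2_\loc(B)$, and \eqref{coer} holds with $\tau$ in place of $\sigma$.
\item[(3)] If (A) or (B) holds in $Q_r(z)$ and $r^{-2}\iint_{Q_r(z)}|u|^3\le K$, then
\[
\osc_{Q_{r/4}(z)}\varphi^i\le(1-\gamma)\osc_{Q_r(z)}\varphi^i,\qquad i=1,2,
\]
where $\gamma\in(0,\frac12)$ depends only on $K$ and, in case (A), on $\kappa$.
\end{enumerate}
\end{pro}

\begin{proof}
By \eqref{energy} and Sobolev's inequality, $\partial_td=\tau-u\cdot\nabla d$ belongs to $L^2(0,\infty;L^{3/2}(B))$ for every ball $B\subset\Omega$. For a constant vector $e$ we have
\[
(\partial_t+u\cdot\nabla-\Delta)(e\cdot d)=|\nabla d|^2\,e\cdot d .
\]
So $e\cdot d$ is a supersolution in any cylinder where it is nonnegative. Testing $\Delta d=\tau-|\nabla d|^2d$ with bounded $H^1_0$ functions also gives, for a.e.\ $t$,
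\begin{equation}\label{wedge}
\dv(d_i\nabla d_j-d_j\nabla d_i)=d_i\tau_j-d_j\tau_i .
\end{equation}
In case (B) this shows that
\begin{equation}\label{phase}
\partial_t\varphi+u\cdot\nabla\varphi=\Delta\varphi,\qquad|\Delta\varphi|\le|\tau| .
\end{equation}

(1) If $d_{03}\not\equiv0$, apply Lemma \ref{positive} to the constant sequence $h^k=d_3$.

Suppose that $d_3\equiv0$, and identify the equatorial plane with $\mathbb C$. In a ball $B\Subset\Omega$, every $H^1$ map into the circle has an $H^1$ lifting \cite{BZ}. Write $d_0=e^{i\varphi_0}$ and put
\[
\varphi=\varphi_0+\int_0^t(d_1\partial_td_2-d_2\partial_td_1)\,ds,\qquad J=d_1\nabla d_2-d_2\nabla d_1 .
\]
Then $d=e^{i\varphi}$ and $|J|=|\nabla d|$. We have $\curl J=2\nabla d_1\times\nabla d_2=0$, and $\dv J\in L^2$ by \eqref{wedge}. Hence $\nabla d\in L^2(0,t;L^6(B))$ for all $t$. This integrability justifies, by mollification, the identity
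\[
\partial_tJ-\nabla\partial_t\varphi=2(\partial_td_1\nabla d_2-\partial_td_2\nabla d_1)=0 .
\]
As $J(t)\to\nabla\varphi_0$ in distributions when $t\to0$, we get $\nabla\varphi=J$. So $\varphi$ satisfies \eqref{phase}, and Lemma \ref{upper} for $\pm\varphi$ shows that it is locally bounded. Thus (B) holds near every point.

(2) In case (B), use \eqref{phase} and Lemma \ref{coercive}. In case (A), we first recover the qualitative regularity familiar for harmonic maps with small range \cite{HKW}. By \eqref{wedge},
\[
\dv(d_3^2\nabla\varphi^i)\in L^2(B),\qquad \kappa^2\le d_3^2\le1 .
\]
The De Giorgi--Nash theorem shows that $\varphi^i$ is H\"older continuous. Hence so is the coefficient $d_3^2=(1+|\varphi^1|^2+|\varphi^2|^2)^{-1}$. Since $L^2\subset W^{-1,6}$, the $W^{1,q}$ theory for continuous coefficients gives $\nabla\varphi^i\in L^6_\loc$. Therefore $\Delta d=\tau-|\nabla d|^2d\in L^2_\loc$, and Lemma \ref{coercive} applies.

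(3) Rescale to $Q_1$. Let $\lambda<\Lambda$ be the infimum and supremum of $\varphi^i$ there; if they coincide there is nothing to prove. In case (A), consider
\[
h^+=\frac{d_i-\lambda d_3}{\Lambda-\lambda},\qquad h^-=\frac{\Lambda d_3-d_i}{\Lambda-\lambda}.
\]
These functions are linear in $d$ and take values in $[0,1]$, so they are supersolutions. Their sum is $d_3\ge\kappa$. Hence one of them has integral at least $\kappa|Q^-|/2$ over $Q^-$, and by Lemma \ref{lower} it is at least $\gamma$ in $Q_{1/4}$. Since $d_3\le1$, one of $\varphi^i-\lambda$ and $\Lambda-\varphi^i$ is at least $\gamma(\Lambda-\lambda)$ throughout $Q_{1/4}$. In case (B), argue in the same way with $(\varphi-\lambda)/(\Lambda-\lambda)$ and $(\Lambda-\varphi)/(\Lambda-\lambda)$.
\end{proof}

\section{Solvability of the approximate problem}\label{sec3}

Assume the hypotheses of Theorem \ref{thm1}. Exhaust $\Omega$ by smooth bounded domains $\Omega_1\Subset\Omega_2\Subset\cdots$. Let $\rho_k$ be even, nonnegative mollifiers of radii $\delta_k\to0$, with $\delta_k<\operatorname{dist}(\Omega_k,\partial\Omega_{k+1})$. Let $u_0^k$ be the orthogonal projection of $u_0$ onto $\mathbf H(\Omega_k)$, so that $u_0^k\to u_0$ in $L^2$.

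The unknowns are a velocity $u$ in $\Omega_k$ and a function $y$ in $\Omega_{k+1}$. Both vanish on the boundary and are extended by zero. The function $y$ determines the director as follows.

\emph{Case 1: $d_{03}\not\equiv0$.} Here $y$ takes values in $\R^3$, and
\[
d=d_0+y,\quad \xi_0=\nabla d_0,\quad\xi=\xi_0+\nabla y,\quad G=\tfrac k4(1-|d|^2)^2,\quad\sigma=\dv\xi+k(1-|d|^2)d .
\]

\emph{Case 2: $d_{03}\equiv0$.} Here $y$ is real, and
\[
d=e^{iy}d_0,\quad\xi_0=d_{01}\nabla d_{02}-d_{02}\nabla d_{01},\quad\xi=\xi_0+\nabla y,\quad G=0,\quad\sigma=\dv\xi .
\]
In each ball we then have $d=e^{i\varphi}$ and $\xi=\nabla\varphi$, where $\varphi=\varphi_0+y$.

In both cases we view $\xi$ as a matrix with three columns, so that $\xi^\top\xi=\nabla d\odot\nabla d$. We set $\sigma=0$ outside $\Omega_{k+1}$. With $w=\rho_k*u$, the approximate problem is
\begin{equation}\label{app}
\begin{cases}
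\partial_tu+w\cdot\nabla u-\Delta u+\nabla P=-\rho_k*(\xi^\top\sigma),\quad\dv u=0&\text{in }\Omega_k,\\
\partial_ty+\xi w=\sigma&\text{in }\Omega_{k+1},\\
u(0)=u_0^k,\quad y(0)=0.
\end{cases}
\end{equation}

\subsection{Local existence}

Let $y_*\in H^1_0(\Omega_{k+1})$ solve $\Delta y_*=\dv\xi_0$, and put $\tilde y=y+y_*$. Then $\dv\xi=\Delta\tilde y$, so the second equation of \eqref{app} is a heat equation for $\tilde y$. We work in the class
\[
u\in C([0,t_*];\mathbf H(\Omega_k))\cap L^2(0,t_*;H^1_0),\qquad\tilde y\in C([0,t_*];H^1_0)\cap L^2(0,t_*;H^2).
\]
We have
\[
\|w\|_\infty\le C_k\|u\|_2,\qquad\|\rho_k*(\xi^\top\sigma)\|_2\le C_k\|\xi\|_2\|\sigma\|_2,
\]
and the cubic term is Lipschitz from bounded sets of $H^1$ to $L^2$. Hence, on bounded subsets of this class, the nonlinear terms of the first equation are Lipschitz with values in $L^2_tL^2_x$. Those of the second are Lipschitz with values in $L^\infty_tL^2_x$. The linear estimates need these terms only in $L^1_tL^2_x$ and $L^2_tL^2_x$ respectively, which gains a factor $t_*^{1/2}$. The contraction principle gives a unique solution. For fixed $k$, its time of existence depends only on the norm of the initial value in $\mathbf H\times H^1_0$.

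\subsection{Global existence and uniform estimates}

Test the first equation of \eqref{app} with $u$ and the second with $\sigma$. The coupling terms cancel because $\rho_k$ is even. Since $G=0$ at $t=0$, we get
\begin{equation}\label{appen}
\int_\Omega\big(|u|^2+|\nabla d|^2+2G\big)(t)+2\int_0^t\!\!\int_\Omega\big(|\nabla u|^2+|\sigma|^2\big)\le E_0 .
\end{equation}
So the solution is global. In Case 1, $d$ solves
\[
\partial_td+w\cdot\nabla d=\Delta d+Vd,\qquad V=k(1-|d|^2),
\]
and equals $d_0$ on the parabolic boundary. The weak maximum principle for this equation gives $|d|\le1$ and then $d_3\ge0$; see \cite[Lemmas 2.1 and 2.2]{LW16}.

We shall also need the local energy balance of the director. Since $\xi\in L^2_tH^1_\loc(\Omega_{k+1})$ and $\partial_ty\in L^2$, the density $e=\frac12|\nabla d|^2+G$ satisfies
\[
\partial_te=\dv(\xi^\top\partial_ty)-\sigma\cdot\partial_ty,\qquad\text{and}\qquad\xi^\top\sigma=\dv S(d)-\nabla G
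\]
in $\Omega_{k+1}$. Inserting $\partial_ty=\sigma-\xi w$ and using $\dv w=0$, we find
\begin{equation}\label{dirbal}
\partial_te+\dv(ew-\xi^\top\sigma)+|\sigma|^2=-S(d):\nabla w .
\end{equation}
From now on the approximate solutions carry the superscript $k$.

\begin{pro}\label{prop3}
Along a subsequence, $d^k\to d$ in $C([0,t];L^2_\loc(\Omega))$ for every $t$. The limit satisfies $|d|=1$, $d(0)=d_0$ and \eqref{H}. On each compact subset of $\Omega_\infty$, and for large $k$, the following hold.
\begin{enumerate}
\item[(1)] $\nabla^2d^k$ is bounded in $L^2$ and $\nabla d^k$ is bounded in $L^4$. In Case 1, $V^k$ is bounded in $L^2$.
\item[(2)] $\nabla d^k\to\nabla d$ in $L^3$, $\xi^k$ converges in $L^3$, and $G^k\to0$ in $L^{3/2}$.
\end{enumerate}
\end{pro}

\begin{proof}
By \eqref{appen}, $w^k$ is bounded in $L^\infty_tL^2_x\cap L^2_tL^6_x\subset L^{10/3}$ and $\nabla y^k$ is bounded in $L^\infty_tL^2_x$. Also $\partial_ty^k$ is bounded in $L^2_tL^{3/2}_x$ on bounded subsets of $\Omega$. Since $y^k(0)=0$, the theorems of Rellich and Arzel\`a--Ascoli give the convergence of $y^k$, and hence of $d^k$. The bound on $G^k$ gives $|d|=1$ in Case 1, and the other properties of $d$ are inherited from $d^k$.

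(1) In Case 1, $d_3^k$ is a supersolution with drift $w^k$, since $V^kd^k_3\ge0$. Lemma \ref{positive} gives $d_3^k\ge\kappa>0$ on compact sets. In Case 2, both $\varphi^k$ and $-\varphi^k$ are subsolutions, so $\varphi^k$ is locally uniformly bounded by Lemma \ref{upper}. In either case we square \eqref{coer}, integrate in time and use \eqref{appen}. This bounds $\nabla^2d^k$ and $\nabla d^k$. The bound on $V^k$ follows from $V^kd^k_3=\sigma_3^k-\Delta d_3^k$.

(2) Interpolation between the convergence of $d^k$ and (1) gives convergence of $\nabla d^k$ in $L^2$, hence in $L^3$. The convergence of $\xi^k$ follows. In Case 1 we have $G^k=(V^k)^2/(4k)\le V^k/4$, so $G^k$ tends to zero in $L^1$ and is bounded in $L^2$.
\end{proof}

\section{Local regularity of suitable weak solutions}\label{sec4}

Part (1) of Theorem \ref{thm2} follows from Proposition \ref{prop2}(1), (2) and \eqref{energy}. For the other parts, let $(u,d)$ be suitable and let $z_0\in\mathcal C$. Fix a neighbourhood $\mathcal N$ of $z_0$ in which (A) or (B) holds, in which $u=v+b$ as in Definition \ref{def:suit}, and in which $|b|+|\nabla b|\le\beta$ for some $\beta\ge1$. We consider only cylinders $Q_r(z)\subset\mathcal N$ with $\beta r\le1$. Constants may depend on $\kappa$ or on $\sup|\varphi|$, but not on $z$, $r$ or the ratio $\theta$ below, unless this is indicated.

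Once the director terms are estimated, the iterations follow the Navier--Stokes theory \cite{CKN,GKT,Kuk,Ser07}.

\subsection{Scaled estimates}

For $z=(x,t)$ let $\bar v(t')$ be the mean of $v(\cdot,t')$ over $B_r(x)$. Define
\begin{gather*}
A(r)=\frac1r\sup_{t-r^2<t'<t}\int_{B_r(x)}|v(t')|^2+\frac1r\iint_{Q_r(z)}\big(|\nabla v|^2+|\tau|^2\big),\\
a(r)=r^{-2/3}\|v\|_{L^3(Q_r(z))},\qquad\tilde a(r)=r^{-2/3}\|v-\bar v\|_{L^3(Q_r(z))},\\
D(r)=r^{-4/3}\|p\|_{L^{3/2}(Q_r(z))},\qquad T(r)=r^{-1/2}\|\tau\|_{L^2(Q_r(z))},\\
\omega(r)=\osc_{Q_r(z)}\varphi^1+\osc_{Q_r(z)}\varphi^2+\beta r .
\end{gather*}
A quantity written without an argument is evaluated at $r$. The function $\omega$ is nondecreasing and bounded by a constant. H\"older's and the Sobolev--Poincar\'e inequalities give, for $0<\theta\le1$,
\begin{equation}\label{elem}
\begin{gathered}
a^2+T^2\le CA,\qquad\tilde a\le2a,\qquad\tilde a^3\le CA^{1/2}\,\frac1r\iint_{Q_r(z)}|\nabla v|^2,\\
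a(\theta r)^3\le C\theta a^3+C\theta^{-2}\tilde a^3 .
\end{gathered}
\end{equation}
By Proposition \ref{prop2}(3), for each $K$ there is $\gamma_K\in(0,\frac12)$ such that
\begin{equation}\label{oscdec}
a(r)\le K\quad\Longrightarrow\quad\omega(r/4)\le(1-\gamma_K)\,\omega(r).
\end{equation}

\begin{lem}\label{scaled}
For $0<\theta\le\frac14$,
\begin{align}
&\Big(\frac1r\iint_{Q_{r/2}(z)}|\nabla d|^4\Big)^{1/2}\le C\omega(1+T),\label{s1}\\
&A(\theta r)\le C\theta^2a^2+C\theta^{-2}(a^3+aD)+C\theta^{-3}\omega^{1/2}\big(1+a^3+T^{3/2}\big),\label{s2}\\
&D(\theta r)\le C\theta^{2/3}D+C\theta^{-4/3}\big(\tilde a^2+\omega(1+T)\big).\label{s3}
\end{align}
\end{lem}

\begin{proof}
Rescale so that $Q_r(z)=Q_1$. Then $|b|+|\nabla b|\le\omega$ and $\osc_{Q_1}d\le\omega$.

Take $\eta\in C_c^\infty(B_1)$ equal to one on $B_{1/2}$. Apply \eqref{nir} to $d$ minus one of its essential values, and use Proposition \ref{prop2}(2). For a.e.\ $t$ this gives
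\[
\|\eta\nabla d\|_4^2\le C\omega\|\eta^2\nabla^2d\|_2+C\omega^2\le C\omega\big(1+\|\tau\|_{L^2(B_1)}\big).
\]
Squaring and integrating in time proves \eqref{s1}.

Let $\Gamma$ be the heat kernel. Let $\chi$ be a cut-off which equals one on $Q_{1/4}$ and vanishes near the parabolic boundary of $Q_{1/2}$. The function $\psi=\theta^2\chi\,\Gamma(x,\theta^2-t)$ satisfies $\psi\ge c\theta^{-1}$ on $Q_\theta$, and for $t\le0$
\[
\psi\le C\theta^{-1},\quad|\nabla\psi|\le C\theta^{-2},\quad|\partial_t\psi|\le C\theta^{-3},\quad|\partial_t\psi+\Delta\psi|\le C\theta^2 .
\]
Test \eqref{lei} with $\psi$, up to almost any time in $(-\theta^2,0)$. The terms containing only $v$ and $p$ give the first two terms of \eqref{s2}. The others are bounded by
\[
C\theta^{-3}\iint_{Q_{1/2}}\Big(|\nabla d|^2(1+|v|)+|\nabla d||\tau|+\omega(1+|v|^2)\Big).
\]
By \eqref{s1} this is at most
\[
C\theta^{-3}\Big(\omega(1+T)(1+a)+\omega^{1/2}(1+T)^{3/2}+\omega(1+a^2)\Big),
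\]
and Young's inequality gives \eqref{s2}.

The divergence of \eqref{eq:v} is $-\Delta p=\dv\dv F$, where $F=(u-\bar v)\otimes(u-\bar v)+S$. Put $p'=(-\Delta)^{-1}\dv\dv(1_{B_{1/2}}F)$. The Calder\'on--Zygmund inequality and \eqref{s1} give
\[
\|p'\|_{L^{3/2}(Q_{1/2})}\le C\big(\tilde a^2+\omega(1+T)\big).
\]
The function $p-p'$ is harmonic in $B_{1/2}$, so $\iint_{Q_\theta}|p-p'|^{3/2}\le C\theta^3\iint_{Q_{1/2}}|p-p'|^{3/2}$. These two bounds imply \eqref{s3}.
\end{proof}

\begin{lem}\label{bounded}
If \eqref{typeI} or \eqref{serrin} holds, then at $z_0$ the quantities $A$, $a$, $D$, $T$ stay bounded and $\omega\to0$ as $r\to0$.
\end{lem}

\begin{proof}
Since $b$ and $\nabla b$ are bounded, the hypotheses also hold for $v$. Each of them implies
\begin{equation}\label{hyp}
\tilde a^3\le K(1+A)^{1/2}\quad\text{for small }r,
\end{equation}
with some $K$. For \eqref{typeI} this follows from \eqref{elem}. For \eqref{serrin} with $q\le9$ we have $s\ge3$, and $a$ is bounded by H\"older's inequality. For $q>9$, rescale to $Q_1$ and use $\int_{B_1}|v|^3\le C\|v\|_{L^q(B_1)}^2\|v\|_{L^2(B_1)}$.

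Put $Y=a^3+D^{3/2}$. By \eqref{elem}, \eqref{s3} and \eqref{hyp}, and by \eqref{s2} with $\theta=\frac14$,
\[
Y(\theta r)\le C\theta Y+C(K,\theta)(1+A)^{3/4},\qquad A(r/4)\le CY+C(1+A)^{3/4}.
\]
Let $\theta\le\frac1{16}$. Apply the second inequality at radius $4\theta r$, and note that $A(4\theta r)\le(4\theta)^{-1}A(r)$. We obtain
\[
(Y+A)(\theta r)\le C\theta Y+C(K,\theta)(1+A)^{3/4}\le\tfrac12(Y+A)+C(K),
\]
once $\theta$ is fixed small enough. Iteration shows that $Y+A$ is bounded. Then \eqref{oscdec} gives $\omega\to0$.
\end{proof}

\subsection{A regularity criterion}

\begin{pro}\label{criterion}
Suppose that $A$ and $D$ stay bounded at $z_0$ as $r\to0$, and that $\liminf_{r\to0}a(r)=0$. Then $z_0$ is regular. Moreover $u$, $d$ and all their spatial derivatives are continuous near $z_0$.
\end{pro}

\begin{proof}
\emph{Step 1: smallness propagates to all smaller scales.} Consider any centre $z$, and put $\Phi=a+T+\theta^{-4}D$. Then $(aD)^{1/2}\le\theta^2\Phi$. If $\Phi(r)\le1$, then \eqref{elem}, \eqref{s2} and \eqref{s3} give
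\[
\Phi(\theta r)\le C\theta^{2/3}\Phi+C(\theta)\big(\Phi^{3/2}+\omega^{1/4}\big).
\]
Fix $\theta\le\frac14$ and then $\varepsilon_1\in(0,1)$ so that
\begin{equation}\label{step}
\Phi(r)\le\varepsilon_1\quad\Longrightarrow\quad\Phi(\theta r)\le\tfrac12\Phi(r)+C_1\omega(r)^{1/4}.
\end{equation}
Let $\varepsilon_2=(\varepsilon_1/2C_1)^4$, and suppose that
\begin{equation}\label{small}
\Phi(R)\le\varepsilon_1,\qquad\omega(R)\le\varepsilon_2 .
\end{equation}
By induction $\Phi(\theta^jR)\le\varepsilon_1$ for all $j$. So \eqref{oscdec} gives $\omega(\theta^jR)\le(1-\gamma_1)^j\varepsilon_2$, and by \eqref{step} the sequence $\Phi(\theta^jR)$ also decays geometrically. With \eqref{s1} we conclude that, for some $\alpha\in(0,1)$ independent of $z$,
\begin{equation}\label{morrey}
\frac1{r^2}\iint_{Q_r(z)}\big(|u|^3+|\nabla d|^3\big)\le C(r/R)^\alpha,\qquad0<r\le R/2 .
\end{equation}

\emph{Step 2: \eqref{small} holds, with one $R$, for all centres near $z_0$.} At $z_0$ we have $a,D,T\le K$ for $r\le r_0$, where $\overline{Q_{r_0}(z_0)}$ lies in the interior of $\mathcal N$. By \eqref{oscdec}, $\omega\to0$. Choose $r_j\to0$ with $a(r_j)\to0$. For fixed $\vartheta\le\frac14$, estimates \eqref{s2} and \eqref{s3} give
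\[
A(\vartheta r_j)\to0,\qquad\limsup_jD(\vartheta r_j)\le C\vartheta^{2/3}K .
\]
Hence $\liminf_{r\to0}\Phi(r)=0$ at $z_0$.

Choose $n$ with $(1-\gamma_{K+1})^n\sup\omega\le\varepsilon_2$, the supremum being over all cylinders considered. Then choose $R\le4^{-n}r_0$ with $\Phi(R)<\varepsilon_1$ at $z_0$. At a fixed radius, $a$ and $\Phi$ depend continuously on the centre. So for all $z$ in a full neighbourhood of $z_0$ we have $\Phi(R)<\varepsilon_1$ and $a(4^{-i}r_0)\le K+1$ for $0\le i<n$. By \eqref{oscdec}, condition \eqref{small} holds at these centres, and therefore so does \eqref{morrey}.

\emph{Step 3: boundedness.} We use Riesz potentials as in \cite{HW}. Put $\lambda=3-\alpha$. Let $\mathcal M^s$ be the space of functions on $\R^4$ with $\sup_{z,r}r^{\lambda-5}\iint_{Q_r(z)}|f|^s<\infty$, and let $\mathcal I$ be convolution with $(|x|+|t|^{1/2})^{-4}$. Adams' theorem \cite{Adams}, in the parabolic form used in \cite{HW}, states that
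\[
\mathcal I:\mathcal M^s\to\mathcal M^{\tilde s},\qquad\frac1{\tilde s}=\frac1s-\frac1\lambda,\qquad1<s<\lambda .
\]
If $s>\lambda$ and $f\in\mathcal M^s$ has compact support, summation over dyadic shells shows that $\mathcal If$ is bounded. By \eqref{morrey}, the function $M=|u|+|\nabla d|$ belongs to $\mathcal M^3$ near $z_0$.

Let $\chi$ be a smooth cut-off with small support, equal to one near $z_0$, and let $\mathbb P$ be the Leray projection on $\R^3$. Put $F=\chi(u\otimes u+S)$ and
\[
v'=-\int_{-\infty}^te^{(t-t')\Delta}\,\mathbb P\dv F\,dt',\qquad d'=\int_{-\infty}^te^{(t-t')\Delta}\chi\big(|\nabla d|^2d-u\cdot\nabla d\big)\,dt' .
\]
The bounds for the gradients of the Oseen and heat kernels give $|v'|+|\nabla d'|\le C\,\mathcal I(\chi M^2)$. Near $z_0$, the difference $d-d'$ is caloric. The difference $v-v'$ solves the heat equation with right side $-\nabla(p-p')$, where $p'=(-\Delta)^{-1}\dv\dv F$. The function $p-p'\in L^{3/2}$ is harmonic in $x$ there. So all spatial derivatives of $v-v'$, $d-d'$ and $b$ are bounded near $z_0$, and
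\[
M\le C+C\,\mathcal I(\chi M^2)\quad\text{near }z_0 .
\]
If $M\in\mathcal M^q$ near $z_0$ with $3\le q<2\lambda$, it follows that $M\in\mathcal M^{\tilde q}$ on a smaller neighbourhood, where
\[
\frac1\lambda-\frac1{\tilde q}=2\Big(\frac1\lambda-\frac1q\Big)>0 .
\]
After finitely many steps the exponent exceeds $2\lambda$; if it lands exactly on $2\lambda$, we lower it slightly and continue. One more step shows that $M$ is bounded near $z_0$.

\emph{Step 4: higher derivatives.} For $t\le1$, the operators $e^{t\Delta}\mathbb P\dv$ and $\nabla e^{t\Delta}$ map $C^s$ to $C^{s'}$ with norm at most $Ct^{-(1+s'-s)/2}$. Here $0\le s<s'$ and $C^0$ is read as $L^\infty$. This bound is integrable when $s'<s+1$. Repeating the decomposition of Step 3 therefore shows that all spatial derivatives of $u$ and $d$ are bounded near $z_0$. Since $u$ and $d$ are weakly continuous in time, these derivatives are continuous.
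\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Assume \eqref{typeI} or \eqref{serrin}, and let $r_j\to0$. Define
\[
(v^j,b^j,p^j,d^j)(x,t)=(r_jv,\ r_jb,\ r_j^2p,\ d)(x_0+r_jx,\ t_0+r_j^2t).
\]
By Lemma \ref{bounded}, on every $Q_R$ the sequence $v^j$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, $p^j$ is bounded in $L^{3/2}$, and the rescaled $\tau$ is bounded in $L^2$. By \eqref{s1}, $\nabla d^j\to0$ in $L^4(Q_R)$. Also $b^j$ and $\nabla b^j$ tend to zero uniformly. Equation \eqref{eq:v} bounds $\partial_tv^j$ in $L^{3/2}_tW^{-1,3/2}_x$. By the Aubin--Lions lemma, along a subsequence,
\[
v^j\to U\ \text{ in }L^3(Q_R),\qquad p^j\rightharpoonup\Pi\ \text{ in }L^{3/2}(Q_R)\qquad\text{for all }R .
\]
Discard the nonnegative term $|\tau|^2$ in \eqref{lei}. All other terms of \eqref{eq:v} and \eqref{lei} which contain $d^j$ or $b^j$ tend to zero in distributions. So $(U,\Pi)$ is a suitable weak solution of the Navier--Stokes equations in every $Q_R$.

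Suppose that $U$ is bounded in some $Q_{\rho_0}$. Then for $\rho<\rho_0$,
\[
\lim_ja(\rho r_j)=\rho^{-2/3}\|U\|_{L^3(Q_\rho)}\le C\rho .
\]
Thus $\liminf_{r\to0}a(r)=0$, and $z_0$ is regular by Proposition \ref{criterion}. This proves (2).

For (3) it remains to show that $U$ is bounded in some $Q_\rho$. We use two theorems on suitable weak solutions $(U,\Pi)$ of the Navier--Stokes equations in $Q_1$, with $U\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $\Pi\in L^{3/2}$.
\begin{enumerate}
\item[(i)] There is an absolute $\varepsilon_*>0$ such that $U$ is bounded in some $Q_\rho$ whenever $\sup_{0<r<1}r^{-1}\iint_{Q_r}|\nabla U|^2<\varepsilon_*$ (\cite{CKN}; for this form see \cite[Chapter 6]{SerBook}).
\item[(ii)] If $U\in L^\infty_tL^3_x(Q_1)$, then $U$ is bounded in $Q_{1/2}$ \cite[Theorem 1.4]{ESS}.
\end{enumerate}
Under \eqref{ckn}, lower semicontinuity shows that (i) applies. Under \eqref{serrin} with $q=3$, (ii) applies. Under \eqref{serrin} with $q>3$ we have $s<\infty$, so $\|v^j\|_{L^s_tL^q_x(Q_R)}\to0$ and $U=0$. This proves (3).

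By (3), condition \eqref{ckn} fails at every point of $\Sigma\cap\mathcal C$. Since $|\nabla u|^2$ is integrable, the set where \eqref{ckn} fails is $\mathcal P^1$-null, by the Vitali covering argument of \cite[Section 6]{CKN}. At a regular point of $\mathcal C$ we have $a(r)\to0$, so Lemma \ref{bounded} and Proposition \ref{criterion} give the continuity of all spatial derivatives. This proves (4). \qed

\section{Proof of Theorem \ref{thm1}}\label{sec5}

The limit $d$ in Proposition \ref{prop3} satisfies \eqref{H}. By Theorem \ref{thm2}, it is enough to show that the approximate solutions converge to a suitable weak solution. We pass to subsequences without comment and write $S^k=S(d^k)$.

First we treat the equations. For a solenoidal $\psi\in C_c^\infty(\Omega)$ and large $k$, the identity $(\xi^k)^\top\sigma^k=\dv S^k-\nabla G^k$ turns the first equation of \eqref{app} into
\begin{equation}\label{weakk}
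\frac{\rm d}{{\rm d}t}\int u^k\cdot\psi=\int(F^k-\nabla u^k):\nabla\psi,\qquad F^k:=u^k\otimes w^k+\rho_k*S^k .
\end{equation}
By \eqref{appen}, the functions $t\mapsto\int u^k\cdot\psi$ are equicontinuous. Since $u^k(t)$ is bounded in $\mathbf H(\Omega)$, we get $u^k(t)\rightharpoonup u(t)$ in $L^2(\Omega)$ for every $t$. The limit is weakly continuous and $u(0)=u_0$. Together with the bounds in $L^2_tH^1_0$ and $L^{10/3}$, this gives $u^k\to u$ and $w^k\to u$ in $L^3_\loc$. By Proposition \ref{prop3},
\[
F^k\to u\otimes u+S(d)\quad\text{in }L^{3/2}_\loc(\Omega_\infty).
\]
So \eqref{eq:u} holds.

Let $\sigma$ be the weak limit of $\sigma^k$ in $L^2$, and $\xi$ the limit of $\xi^k$. In Case 1, let $V$ be the weak limit of $V^k$ in $L^2_\loc$. Then $\partial_td+u\cdot\nabla d=\sigma=\Delta d+Vd$, and the scalar product with $d$ gives $V=|\nabla d|^2$. In Case 2, the phase satisfies $\partial_t\varphi+u\cdot\nabla\varphi=\sigma=\Delta\varphi$ in the limit. In both cases \eqref{eq:d} holds, and
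\[
|\sigma|=|\tau|,\qquad\xi^\top\sigma=(\nabla d)^\top\tau .
\]
The boundary conditions pass to the weak limit, and \eqref{energy} follows from \eqref{appen}. Thus $(u,d)$ is a weak solution.

Next we construct the local pressure. Fix balls $B\Subset B'\Subset\Omega$ and $I=(t_1,t_2)\Subset(0,\infty)$. For large $k$ put
\[
p^k=(-\Delta)^{-1}\dv\dv(1_{B'}F^k),\qquad b^k(t)=u^k(t)-u^k(t_1)+\int_{t_1}^t\big(\dv F^k-\Delta u^k+\nabla p^k\big)\,ds .
\]
Then $p^k$ converges in $L^{3/2}(B'\times I)$ to some $p$. In $B'$, the field $b^k(t)$ is curl-free by \eqref{weakk} and solenoidal by the choice of $p^k$. Hence it is harmonic. It is bounded in $W^{-1,3/2}(B')$ uniformly in $t$ and $k$, and it converges in distributions for each $t$. So $b^k$ and $\nabla b^k$ converge boundedly and pointwise on $B\times I$, to $b$ and $\nabla b$ say. The field $v^k=u^k-b^k$ satisfies
\[
\partial_tv^k+\dv F^k-\Delta v^k+\nabla p^k=0,
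\]
which gives \eqref{eq:v} in the limit.

Finally we prove \eqref{lei}. For fixed $k$, both $F^k$ and $p^k$ are in $L^2$. We may therefore test the last equation with $\psi v^k$, where $0\le\psi\in C_c^\infty(B\times I)$. Adding \eqref{dirbal}, we obtain in distributions
\begin{equation}\label{leik}
\begin{aligned}
&\partial_t\Big(\frac{|v^k|^2}2+e^k\Big)+\dv\Big(\Big(\frac{|v^k|^2}2+e^k\Big)w^k+p^kv^k+(\rho_k*S^k)v^k-(\xi^k)^\top\sigma^k\Big)\\
&\qquad-\Delta\frac{|v^k|^2}2+|\nabla v^k|^2+|\sigma^k|^2=-(\rho_k*S^k+v^k\otimes w^k):\nabla b^k+\mathcal R^k,
\end{aligned}
\end{equation}
where
\[
\mathcal R^k=(\rho_k*S^k):\nabla u^k-S^k:(\rho_k*\nabla u^k).
\]
By Proposition \ref{prop3}(1), $S^k$ is bounded in $L^2(B'\times I)$. Hence
\begin{align*}
\Big|\iint\psi\,\mathcal R^k\Big|&=\Big|\iint S^k:\big(\rho_k*(\psi\nabla u^k)-\psi\,\rho_k*\nabla u^k\big)\Big|\\
&\le\delta_k\|\nabla\psi\|_{L^\infty}\|S^k\|_{L^2(B'\times I)}\|\nabla u^k\|_{L^2(\Omega_\infty)}\to0 .
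\end{align*}
We also have $e^k\to\frac12|\nabla d|^2$ and $\rho_k*S^k\to S$ in $L^{3/2}$, while $v^k$, $w^k$ and $\xi^k$ converge in $L^3$. So every term of \eqref{leik} converges in distributions, except possibly $|\nabla v^k|^2+|\sigma^k|^2$. Tested with $\psi$, this term is weakly lower semicontinuous, and \eqref{lei} follows. Thus $(u,d)$ is suitable, and Theorem \ref{thm1} is proved. \qed

\end{document}
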